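\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tX}{\widetilde X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\bt}{\mathbf t}
\newcommand{\sw}{\mathfrak{sw}}
\newcommand{\hv}{h^1_{virt}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}

\title[Dominance and duality]{Short proofs of the dominance of natural line
bundles and of the duality of topological Poincar\'e series}
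\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\'aszl\'o and Nagy showed that natural line bundles maximize $h^1$ on weighted
homogeneous singularities and, under restrictions, on splice quotients. They also
proved a duality formula for virtual cohomology numbers. We give short proofs of
these results. The splice quotient case follows, in a stronger form, from a lemma on
rooted trees and Stokes' theorem, with no blow-ups and no Poincar\'e series. The
duality follows by cutting a box of lattice cubes into three parts, with no periodic
constants and no surgery formulae.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\tX$ be a good resolution of a normal surface singularity whose link is a
rational homology sphere. The Brill--Noether problem for $\tX$ asks for the largest
value of $h^1$ among line bundles with a given Chern class. Each Chern class
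$-l'$ is carried by a distinguished bundle, the natural line bundle $\cO(-l')$.
L\'aszl\'o and Nagy \cite{LN} found two situations in which this bundle dominates.
Their study also led to a duality for the topological Poincar\'e series and to a
nonnegativity criterion for the Seiberg--Witten invariant.

\subsection{}
We reprove the four main theorems of \cite{LN} and keep their lettering. The principal
simplifications concern (B) and (C). The notation is explained in
section~\ref{s:prel}, and all links are rational homology spheres.

\begin{theorem*}[A]
Let $\tX$ be a $\C^*$-equivariant good resolution of a weighted homogeneous
singularity, for example the minimal good one. Then $h^1(\cL)\le h^1(\cO(-l'))$ for all
$l'\in L'$ and all $\cL\in\Pic^{-l'}(\tX)$.
\end{theorem*}

\begin{theorem*}[B]
Let $\tX$ be the resolution of a splice quotient singularity with graph $\cT$. Let $v$
be a vertex such that $\cO(-E_v^*)$ has no fixed components, and let $a\ge1$. If $a>1$,
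assume that $\cO(-E_v^*)$ has no base point on $E_v$. Then
\[h^1(\cL)\le h^1(\cO(-aE_v^*))\]
for every $\cL\in\Pic^{-aE_v^*}(\tX)$ without fixed components, that is, for every
$\cL$ in the image of the Abel map.
\end{theorem*}

For $a>1$, the theorem in \cite{LN} requires $\cL$ to be given by disjoint transversal
cuts which avoid a certain finite set. These restrictions are not needed here.

\begin{theorem*}[C]
Let $\cT$ be any resolution graph. Let $(v_s)_{s\in S}$ be a nonempty finite family of
vertices, repetitions allowed. Put $J=\{v_s:s\in S\}$, $l'_I=\sum_{s\in I}E_{v_s}^*$
for $I\subset S$, and
$Z(\bt)\prod_{s\in S}(1-\bt^{E_{v_s}^*})=\sum_y r(y)\bt^y$. Then
\[
\sum_{I\subset S}(-1)^{|I|}\,\hv(l'_I)=\sum_{[y]=[Z_K],\ y_J\le (Z_K-E)_J} r(y).
\]
For a splice quotient the same identity holds with $h^1(\cO(-l'_I))$ in place of
$\hv(l'_I)$.
\end{theorem*}

This statement combines Theorem (C) of \cite{LN} with its topological generalization
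in \cite[\S4]{LN}.

\begin{theorem*}[D]
Let $v$ be a vertex of a resolution graph $\cT$. Suppose that at every node the
monomial condition holds for each branch not containing $v$. Then
$\sw_0^{norm}(\cT)\ge0$.
\end{theorem*}

\subsection{}
The proof of (B) in \cite{LN} is a descending induction over towers of blow-ups. Its
inductive step uses (C), and through it N\'emethi's identification of the analytic and
topological Poincar\'e series \cite{N2}. We use none of these, and instead compare two
ranks on the given resolution. The rank formula for $h^1$ goes back to Nagy and
N\'emethi \cite{NN}, and forms built from cuts also appear at the end of the proof in
\cite{LN}. Our Proposition~\ref{p:forms} is a variant of the known fact that the
valuations of a splice quotient are computed by monomials (Neumann--Wahl \cite{NW2},
Okuma \cite{O}, Braun \cite{Br}), and we prove it from scratch. The model is the
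comparison of $\delta$-invariants in \cite{NW2}: Lemma~\ref{l:alt} is an elementwise
version of the inequality $2\delta\le\mu$ used there, and one residue replaces the
computation of $\delta$.

The proof of (C) in \cite{LN} evaluates a periodic constant in two ways. It relies on the
surgery formula of \cite{LNN1}, a polynomiality statement for reduced series, and the
expansion at infinity. Related dualities are obtained in \cite{LNN2,CLMN}, also through
periodic constants. We use N\'emethi's weighted cubes, and Lemma~\ref{l:box}
adapts arguments of \cite{N1}. For $|S|=1$ a proof with cubes is sketched in
\cite[\S4]{LN}. What we add is a partition of the box that works for every $S$, and
whose middle part cancels without being computed.

For (A) and (D) the strategies are those of \cite{LN}. In (A) a coordinate-free
argument replaces the analytic plumbing and the explicit basis of forms. The sign of the
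weights, which is what that argument proves, is classical \cite{P}. Theorem (D) follows
quickly from the tools used for (B) and (C).

\subsection{}
Section~\ref{s:prel} lists the background that we use. Sections \ref{s:dual},
\ref{s:sq}, \ref{s:wh} and \ref{s:mon} prove (C), (B), (A) and (D), in this order. The
proofs of (A), (B) and (C) are independent of each other.

\section{Preliminaries}\label{s:prel}

\subsection{Topological invariants}
Let $\tX\to(X,0)$ be a good resolution, regarded as a germ along the exceptional curve
$E=\sum_{u\in\cV}E_u$. Its graph $\cT$ is a tree and every $E_u$ is rational. We write
$\delta_u$ for the valency of $u$. Ends have $\delta_u=1$ and nodes have
$\delta_u\ge3$. Put $E_u^\circ=E_u\setminus\bigcup_{w\ne u}E_w$ and
$E_F=\sum_{u\in F}E_u$.

The lattice $L=\bigoplus\Z E_u$ is negative definite. Its dual $L'$ has the basis
$E_u^*$, where $(E_u^*,E_w)$ is $-1$ for $u=w$ and $0$ otherwise. For $x\in L'$ write
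\[x=\sum x_uE_u=\sum d_u(x)E_u^*,\qquad d_u(x)=-(x,E_u).\]
Inequalities between cycles refer to the coordinates $x_u$, and $x_J=(x_u)_{u\in J}$.
The class of $x$ in $L'/L$ is $[x]$. The Lipman cone
$\cS'=\{x:d_u(x)\ge0\text{ for all }u\}$ consists of effective cycles, and
$\{y\in\cS':y\ngeq x\}$ is finite for each $x$. We call $x$ \emph{deep} if all $d_u(x)$
are sufficiently large; then all $x_u$ are large too.

The anticanonical cycle is $Z_K=E+\sum(\delta_u-2)E_u^*$. The function
$\chi(y)=-(y,y-Z_K)/2$ satisfies
\begin{equation}\label{e:chi}
\chi(Z_K-y)=\chi(y),\qquad \chi(y+E_u)-\chi(y)=1-(y,E_u).
\end{equation}

\subsection{Analytic invariants}\label{ss:an}
The set $\Pic^x(\tX)$ of line bundles with Chern class $x\in L'$ is a torsor under
$H^1(\cO_{\tX})=\C^{p_g}$ via the exponential map. It contains exactly one bundle with
a power of the form $\cO(l)$, $l\in L$. This is the \emph{natural} bundle $\cO(x)$, and
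$\cO(x+y)=\cO(x)\otimes\cO(y)$. A bundle has no fixed components if and only if it is
$\cO(D)$ for an effective divisor $D$ containing no $E_u$. A \emph{cut} at $u$ is a
smooth curve germ transversal to $E_u$ at a point of $E_u^\circ$.

Let $K$ be the canonical class and let $Z\in L$ be deep. By Grauert--Riemenschneider
vanishing, $H^1(\cO(K))=0$, and $H^1(\cL)=H^1(\cL|_Z)$ for all $\cL$ with a given Chern
class. Put $\Omega=H^0(\cO(K+Z))$. Serre duality on $Z$ gives Laufer's isomorphism
\cite{La}
\begin{equation}\label{e:laufer}
\Omega/H^0(\cO(K))=H^0(\cO_Z(K+Z))=H^1(\cO_{\tX})^*.
\end{equation}
The dimension does not grow with $Z$. Hence $\Omega$ is the space of \emph{all}
meromorphic $2$-forms with poles only along $E$.

\subsection{The topological Poincar\'e series}
Put
\[Z(\bt)=\prod_u(1-\bt^{E_u^*})^{\delta_u-2}=\sum_y z(y)\bt^y,\qquad
Q(x)=\sum_{l\in L,\ l\ngeq0}z(x+l).\]
The coefficients $z$ vanish outside $\cS'$. Let $r_h$ be the representative of
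$h\in L'/L$ with coordinates in $[0,1)$. The normalized Seiberg--Witten invariant of the
link is $\sw_h^{norm}=-\sw_{-h*\sigma_{can}}-((2r_h-Z_K)^2+|\cV|)/8$. The \emph{virtual
cohomology number} of \cite{LN} is
\[\hv(x)=P(x)-Q(x),\qquad\text{where}\quad
P(x)=\chi(x)-\chi(r_{[x]})+\sw^{norm}_{[x]}.\]
In particular $\hv(0)=P(0)=\sw_0^{norm}$. We need only one property of the
Seiberg--Witten invariant, and it may be taken as the definition
\cite[Theorem A]{N1}:
\begin{equation}\label{e:sw}
Q(x)=P(x)\quad\text{for deep }x.
\end{equation}
We also use the elementary identity \cite[Theorem 2.3.10]{N1}
\begin{equation}\label{e:z}
z(y)=\sum_{G\subset\cV}(-1)^{|G|+1}\max_{F\subset G}\chi(y+E_F).
\end{equation}
N\'emethi's proof is short, and we recall it. The difference $\chi(y+E_F)-\chi(y)$ is
$\sum_{u\in F}(1+d_u(y))$ minus the number of edges inside $F$. For one vertex the right
side of \eqref{e:z} is $\max(0,1+d_u(y))$, as required. Now attach a new end $u$ to a
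vertex $w$. If $d_u(y)<0$, the terms $G$ and $G\cup\{u\}$ cancel. If $d_u(y)\ge0$, the
sets $G\not\ni u$ give the old sum. For $G\ni u$ the maximum is attained with $u\in F$,
so these sets give minus the old sum with $d_w(y)$ lowered by one. Thus, in the
variables $\tau_u=\bt^{E_u^*}$, the generating series is multiplied by
$(1-\tau_w)/(1-\tau_u)$, just as $Z(\bt)$ is.

\subsection{Splice quotient singularities}
A branch at a node $n$ is a component of $\cT\setminus n$. It satisfies the
\emph{monomial condition} if it supports an effective $Y\in L$ such that $E_n^*+Y$ is
a nonnegative combination of the $E_w^*$, with $w$ running over the ends of $\cT$ in
the branch. When this holds for all nodes and branches, Neumann and Wahl construct the
splice quotients with graph $\cT$. Theorem (B) uses two features of the construction
\cite[Theorem 7.2]{NW1}.
\begin{itemize}
\item[(SQ1)] At every end $w$ there is a cut $N_w$ with $\cO(N_w)=\cO(-E_w^*)$.
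\item[(SQ2)] $X$ is the quotient of a complete intersection by a finite group acting
freely off the origin. So it is $\mathbb Q$-Gorenstein, that is, $\cO(K)=\cO(-Z_K)$.
\end{itemize}
For splice quotients one also has $\hv(x)=h^1(\cO(-x))$ for all $x\in L'$
\cite[Corollary 4.1.3]{N2}. This turns the first assertion of (C) into the second, and
we use it nowhere else.

\section{Duality for virtual cohomology numbers}\label{s:dual}

\subsection{Weighted cubes}
For $l\in L$ and $G\subset\cV$, the cube $\square=(l,G)$ has the vertices $l+E_F$,
$F\subset G$. Its lowest vertex is $l$, its highest vertex is $l+E_G$, and its
dimension is $|G|$. For $x\in L'$ put
\begin{equation}\label{e:chix}
\chi_x(l)=\chi(x+l)-\chi(x)=\chi(l)+\sum_u d_u(x)\,l_u .
\end{equation}
For a finite set $\cB$ of cubes put
\[e_x(\cB)=\sum_{\square\in\cB}(-1)^{\dim\square+1}\max_{\square}\chi_x,\]
the maximum being taken over the vertices. Let $[b,m]$ denote the set of cubes whose
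vertices all satisfy $b\le l\le m$.

\begin{lemma}\label{l:box}
Fix $x\in L'$.

(a) Fix $b\in L$ and $\Phi\subset\{l\in L:l\ngeq b\}$. For deep $m\in L$, the cubes of
$[-m,m]$ with lowest vertex in $\Phi$ contribute $\sum_{l\in\Phi}z(x+l)$ to $e_x$.

(b) For deep $m\in L$ one has $e_x([-m,m])=P(x)$.
\end{lemma}

\begin{proof}
(a) The finitely many $l\in\Phi$ with $x+l\in\cS'$ lie in the interior of the box. By
\eqref{e:z}, each contributes $z(x+l)$. For any other $l\in\Phi$ we have $z(x+l)=0$, and
$(x+l,E_u)\ge1$ for some $u$. If this $l$ lies in the box, then $l_u<m_u$, since
otherwise $(x+l,E_u)\le(x+m,E_u)\le0$. By \eqref{e:chi},
$\chi_x(l+E_F+E_u)\le\chi_x(l+E_F)$ whenever $u\notin F$. So the cubes $(l,G)$ and
$(l,G\cup\{u\})$ cancel in pairs.

(b) Fix $b\in L$ with $x+b$ deep, and then take $m\ge b$ deep. By (a) and \eqref{e:sw},
the cubes outside $[b,m]$ contribute $Q(x+b)=P(x+b)=P(x)+\chi_x(b)$.

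Group the cubes of $[b,m]$ by their highest vertex $l$. The vertex $l=b$ contributes
$-\chi_x(b)$. If $l\ne b$, then $(l-b,l-b)<0$, so some $u$ has $l_u>b_u$ and
$(l-b,E_u)<0$. For $y=x+l-E_F$ with $u\notin F$,
\[\chi(y)-\chi(y-E_u)=1+E_u^2-(y,E_u)\ge1+E_u^2-(x+b,E_u)\ge0 .\]
So the cubes with highest vertex $l$ cancel in pairs in the direction $u$.
\end{proof}

\subsection{Proof of Theorem (C)}
Let $x$ be one of the cycles $l'_I$, so that $d_u(x)=0$ for $u\notin J$. Choose one $m$
that is deep enough for all these $x$ and all $Z_K-x$. Divide $[-m,m]$ into three parts:
\begin{itemize}
\item $\cB^-$: the cubes whose lowest vertex has $l_u<0$ for some $u\in J$;
\item $\cB^+$: the cubes whose highest vertex has $l_u>0$ for all $u\in J$;
\item $\cB^0$: the remaining cubes.
\end{itemize}
Since edges have length one, $\cB^-$ and $\cB^+$ are disjoint. Each cube of $\cB^0$
lies in a hyperplane $l_u=0$ with $u\in J$.

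By Lemma~\ref{l:box}(a), $e_x(\cB^-)=\sum_{l_J\ngeq0}z(x+l)$. This equals $Q(x)$,
because $x+l\in\cS'$ and $l_J\ge0$ force $l\ge0$. Indeed, write $l=l^+-l^-$ with
$l^\pm\ge0$ of disjoint supports. Then $l^-$ is supported off $J$, so
$0\ge(x+l,l^-)=(l^+,l^-)-(l^-,l^-)\ge-(l^-,l^-)$, and $l^-=0$.

By \eqref{e:chi}, $\chi_x(l)=\chi_{Z_K-x}(-l)$. The reflection $l\mapsto-l$ maps $\cB^+$
onto the set of cubes of the box whose lowest vertex has $l_J\le-E_J$. Applying
Lemma~\ref{l:box}(a) to $Z_K-x$ and Lemma~\ref{l:box}(b) to $x$, we get
\begin{equation}\label{e:three}
\hv(x)=e_x(\cB^+)+e_x(\cB^0)=\sum_{l\in L,\ l_J\le-E_J}z(Z_K-x+l)\ +\ e_x(\cB^0).
\end{equation}

Now put $x=l'_I$ and sum over $I\subset S$ with the signs $(-1)^{|I|}$. Since
$r(y)=\sum_I(-1)^{|I|}z(y-l'_I)$, the first term gives the right side of (C). For the
second term, take a cube in the hyperplane $l_u=0$, $u\in J$, and choose $s$ with
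$v_s=u$. By \eqref{e:chix}, the values of $\chi_{l'_I}$ on this cube do not change when
$s$ is added to $I$. So the contributions of the cube cancel. \qed

\section{Dominance of natural line bundles on splice quotients}\label{s:sq}

\subsection{Polar parts along a divisor}
Fix a vertex $v$. Let $\omega\in\Omega$ have order $k$ along $E_v$. Near a point of
$E_v^\circ$, in coordinates with $E_v=\{\xi=0\}$, write
$\omega=\xi^kh(\xi,\eta)\,d\xi\wedge d\eta$ with $h$ holomorphic. We call $h(0,\eta)$
the \emph{leading coefficient} of $\omega$. Its zeros on $E_v^\circ$ and their
multiplicities do not depend on the coordinates.

Let $D$ be an effective divisor with Chern class $-aE_v^*$ which contains no $E_u$. It
meets $E$ only in $E_v^\circ$, with total multiplicity $a$. The polar part of a form
along $D$ is its image under the restriction map
\[\rho_D:\Omega\longrightarrow H^0(\cO_{Z\cap D}(K+Z)).\]
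This map kills the subspace $\Omega_0\supset H^0(\cO(K))$ of forms with no pole along
$E_v$.

\begin{lemma}\label{l:rank}
(a) $h^1(\cO(D))=p_g-\rank\rho_D$.

(b) If $\omega\notin\Omega_0$ and $\rho_D(\omega)=0$, then the leading coefficient of
$\omega$ has at least $a$ zeros on $E_v^\circ$, counted with multiplicity.
\end{lemma}

\begin{proof}
(a) By Serre duality, $H^1(\cO_Z(D))$ is dual to $H^0(\cO_Z(K+Z-D))$. This is the kernel
of the map that $\rho_D$ induces on the $p_g$-dimensional space \eqref{e:laufer}.

(b) Near a point of $D\cap E_v$ let $\theta$ be an equation of $D$. Then
$\omega=\omega_1+\theta\omega_2$, where $\omega_1$ is holomorphic and $\omega_2$ has
poles only along $E_v$. Since $\omega$ has a pole, its leading coefficient is
$\theta|_{E_v}$ times that of $\omega_2$.
\end{proof}

\subsection{A lemma on rooted trees}\label{ss:tree}
In this subsection $\cT$ is an arbitrary resolution graph, rooted at $v$. Let
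$\gamma_u$ be the number of children of $u$, and call $u$ a \emph{leaf} if
$\gamma_u=0$. Let $\cT_u$ consist of $u$ and its descendants. Put
\[\kappa=\sum_u(\gamma_u-1)E_u^*=Z_K-E+E_v^*.\]

\begin{definition}
A cycle $x\in L'$ is \emph{$u$-monomial} if there is $l\in L$, supported on
$\cT_u\setminus u$, such that $d_w(x+l)\ge0$ at the leaves $w$ of $\cT_u$ and
$d_w(x+l)=0$ at the other vertices of $\cT_u$.
\end{definition}

For a vertex $c$ let $A_c(x)=\{n\in\Z: x+nE_c\text{ is $c$-monomial}\}$. This set is
bounded below. Indeed, let $\bar x$ be the rational cycle on $\cT_c$ with
$d_w(\bar x)=d_w(x)$ for $w\in\cT_c$. For $n\in A_c(x)$ the corresponding cycle
$\bar x+nE_c+l$ lies in the Lipman cone of $\cT_c$, so $n\ge-\bar x_c$.

Adding $nE_c$ for a child $c$ of $u$ lowers $d_u$ by $n$, and the subtrees of different
children do not interact. Hence, if $u$ is not a leaf,
\begin{equation}\label{e:rec}
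x\text{ is $u$-monomial}\iff d_u(x)\in\sum_{c\text{ child of }u}A_c(x).
\end{equation}

\begin{lemma}\label{l:alt}
For every $u\in\cV$ and $x\in L'$, at least one of $x$ and $\kappa-x$ is $u$-monomial.
\end{lemma}

\begin{proof}
For a leaf, this says that $d_u(x)\ge0$ or $-1-d_u(x)\ge0$. Otherwise, by induction, for
each child $c$ and each $n\in\Z$,
\[n\in A_c(x)\quad\text{or}\quad -n\in A_c(\kappa-x).\]
Both sets are bounded below. So $A_c(x)$ is nonempty and has a least element
$\alpha_c$, and then $1-\alpha_c\in A_c(\kappa-x)$. Fix one child $c_0$ and put
$n=d_u(x)-\sum_{c\ne c_0}\alpha_c$. If $n\in A_{c_0}(x)$, then $x$ is $u$-monomial by
\eqref{e:rec}. If not, then $-n\in A_{c_0}(\kappa-x)$, and
\[-n+\sum_{c\ne c_0}(1-\alpha_c)=\gamma_u-1-d_u(x)=d_u(\kappa-x).\]
So $\kappa-x$ is $u$-monomial by \eqref{e:rec}.
\end{proof}

\subsection{Monomial forms}
Assume the hypotheses of (B). If $|\cV|=1$, then $p_g=0$ and (B) is trivial, so let
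$|\cV|\ge2$. The leaves are then the ends other than $v$. Choose a section $f$ of
$\cO(-E_v^*)$ that vanishes identically on no $E_u$. Its divisor is a cut $N$ through a
point $p\in E_v^\circ$. For $0\ne\omega\in\Omega$ put $\nu(\omega)=(k,j)$, where $k$ is
the order of $\omega$ along $E_v$ and $j\ge0$ is the order of its leading coefficient at
$p$.

\begin{proposition}\label{p:forms}
For every value $(k,j)$ of $\nu$ there is a form $\omega_{k,j}\in\Omega$ whose divisor
in a neighbourhood of $E_v^\circ$ is exactly $kE_v+jN$.
\end{proposition}

\begin{proof}
If $y$ is $v$-monomial, then $y+l=\sum n_wE_w^*$, a sum over the leaves, with $n_w\ge0$
and $l_v=0$. By (SQ1), $\cO(-y)=\cO(M)$ for the divisor $M=l+\sum n_wN_w$. This divisor
is effective off $E$ and disjoint from $E_v^\circ$.

Let $\nu(\omega)=(k,j)$ and $x=Z_K+kE_v-jE_v^*$. Using (SQ2),
\[\cO(-x)=\cO(K-kE_v-jN),\qquad \cO(x-\kappa)=\cO(E+kE_v+(j+1)N).\]
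If $x$ is $v$-monomial, we obtain a form with divisor $kE_v+jN+M$, as desired.

Otherwise $\kappa-x$ is $v$-monomial by Lemma~\ref{l:alt}. We then obtain a meromorphic
function $\varphi$ with divisor $M-E-kE_v-(j+1)N$. The $2$-form $\varphi\omega$ is
holomorphic, hence closed, off $E\cup N$. In coordinates at $p$ with $E_v=\{\xi=0\}$ and
$N=\{\eta=0\}$,
\[\varphi\omega=\frac{h(\xi,\eta)}{\xi\,\eta^{j+1}}\,d\xi\wedge d\eta,\]
where $h$ is holomorphic and $h(0,\eta)$ has order exactly $j$. By Cauchy's formula, its
integral over a small torus $\{|\xi|=\epsilon,\ |\eta|=\epsilon'\}$ is nonzero. But this
torus bounds a compact oriented $3$-manifold in $\tX\setminus(E\cup N)$: take the
boundary of a tubular neighbourhood of $E$ and remove the solid torus
$\{|\xi|=\epsilon,\ |\eta|<\epsilon'\}$. This contradicts Stokes' theorem.
\end{proof}

\subsection{Proof of Theorem (B)}
Write $\cL=\cO(D)$ with $D$ as above, and note that $\cO(-aE_v^*)=\cO(aN)$. By
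Lemma~\ref{l:rank}(a) we must show that $\rank\rho_{aN}\le\rank\rho_D$.

Let $\Lambda$ be the set of values $(k,j)$ of $\nu$ with $k<0$. Forms with distinct
values in $\Lambda$ are independent in the finite dimensional space $\Omega/\Omega_0$,
so $\Lambda$ is finite. If $\nu(\omega)=(k,j)$, subtracting a suitable multiple of
$\omega_{k,j}$ kills $\omega$ or raises $\nu$ lexicographically. So the forms
$\omega_{k,j}$, $(k,j)\in\Lambda$, span $\Omega/\Omega_0$. Those with $j\ge a$ are
killed by $\rho_{aN}$.

Let $k$ run over the integers for which $(k,j)\in\Lambda$ for some $j<a$, and let $j_k$
be the largest such $j$. We have shown that
\[\rank\rho_{aN}\le\sum_k(j_k+1).\]

If $a>1$, choose a section $g$ of $\cO(-E_v^*)$ with $g(p)\ne0$. Then $f$ and $g$
restrict to homogeneous coordinates on $E_v\cong\mathbb P^1$. If $a=1$, all $j_k$ are
zero and $g$ is not needed. Consider the forms
\[\omega=\sum_k\frac{H_k(f,g)}{f^{j_k}}\;\omega_{k,j_k}\ \in\Omega,\]
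where $H_k$ is a homogeneous polynomial of degree $j_k$. Suppose that not all $H_k$ are
zero, and take the least $k$ with $H_k\ne0$. Then $\omega$ has order $k<0$ along $E_v$,
and its leading coefficient has the same zeros on $E_v^\circ$ as $H_k(f,g)$. There are at
most $j_k<a$ of them, so $\rho_D(\omega)\ne0$ by Lemma~\ref{l:rank}(b). Thus the linear
map $(H_k)_k\mapsto\rho_D(\omega)$ is injective, and
$\rank\rho_D\ge\sum_k(j_k+1)$. \qed

\begin{remark}
For $a>1$, every point of $E_v$ lies on a member of the pencil spanned by $f$ and $g$,
and each $E_u$ is contained in at most one member. This gives the finiteness of the set of
critical points, which is also asserted in \cite[Theorem (B)]{LN}.
\end{remark}

\section{Dominance of natural line bundles in the weighted homogeneous case}\label{s:wh}

\subsection{Proof of Theorem (A)}
Let $X$ be the affine variety with good $\C^*$-action. We may take $\tX$ to be the
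resolution of all of $X$, since this changes neither the analytic Picard group nor the
numbers $h^1$. The space \eqref{e:laufer} is spanned by algebraic forms, hence by forms
$\omega$ with $t^*\omega=t^n\omega$ for some $n\in\Z$. We claim that the class of such a
form is zero if $n\ge0$.

Let $n>0$. A punctured neighbourhood of $0$ is covered by the translates
$2^{-i}\cdot\Sigma$, $i\ge0$, of a compact shell $\Sigma\subset X\setminus0$. The
integral of $\omega\wedge\bar\omega$ over it is at most
$\sum_i4^{-ni}\int_\Sigma\omega\wedge\bar\omega<\infty$. So $\omega$ has no pole along
$E$.

Let $n=0$, and let $\zeta$ be the vector field of the action. The $1$-form
$\iota_\zeta\omega$ is closed, by Cartan's formula. Since $b_1(X\setminus0)=0$, it equals
$d\varphi$ for a holomorphic function $\varphi$, which extends to $0$ by normality. Now
$\zeta\varphi=\omega(\zeta,\zeta)=0$, and every orbit has $0$ in its closure, so
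$\varphi$ is constant. Hence $\iota_\zeta\omega=0$, and $\omega=0$.

The duality \eqref{e:laufer} is equivariant, so by the claim all weights on
$H^1(\cO_{\tX})$ are positive. Write $\cL=\cO(-l')\otimes\exp\beta$ with
$\beta\in H^1(\cO_{\tX})$. The action fixes every cycle, hence every natural bundle.
Therefore
\[t^*\cL=\cO(-l')\otimes\exp(t^*\beta),\qquad t^*\beta\to0\ \text{ as }t\to0.\]
As $h^1(t^*\cL)=h^1(\cL)$, upper semicontinuity of $h^1$ on the compact curve $Z$ gives
$h^1(\cL)\le h^1(\cO(-l'))$. \qed

\begin{remark}
The proof in \cite[\S6]{LN} takes place on the minimal good resolution, and some
condition on the resolution is necessary. For $x^2+y^3+z^7=0$, the space
\eqref{e:laufer} is spanned by one form, which has a double pole along the central curve.
Let $N$ be the closure of a generic orbit. Blow up $N\cap E$, and keep the name $N$ for
the strict transform. The form has a simple pole along the new curve, so
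$h^1(\cO(N))=0$ by Lemma~\ref{l:rank}. Next blow up a generic point of the new curve,
creating a curve $F$. That point is not a base point of $\cO(N)$, so the natural bundle
$\cO(N-F)$ still has $h^1=0$. A cut $D$ at $F$ has the same Chern class, but
$h^1(\cO(D))=1$, since the form has no pole along $F$.
\end{remark}

\section{Monomial conditions and the Seiberg--Witten invariant}\label{s:mon}

\subsection{Sums over a hyperplane}
Assume the hypothesis of (D), and use the notation of \ref{ss:tree}. Let $c$ be a child
of a node $n$. The cycle $Y$ in the monomial condition for $\cT_c$ has
$Y_c=(Y,E_n)=1$, so $E_c$ is $c$-monomial. Sums of $c$-monomial cycles are
$c$-monomial, so $A_c(x)+1\subset A_c(x)$. Put $g_c(t)=\sum_{i\in A_c(x)}t^i$ for any
vertex $c$. With $\alpha_c=\min A_c(x)$ we obtain
\begin{equation}\label{e:g}
g_c(t)=\frac{t^{\alpha_c}}{1-t}\qquad\text{whenever the parent of $c$ is a node.}
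\end{equation}

\begin{lemma}\label{l:pos}
For every $x\in L'$ one has $\sum_{l\in L,\ l_v=0}z(x+l)\ge0$.
\end{lemma}

\begin{proof}
Write $[t^d]$ for the coefficient of $t^d$, and define
\[C_u(x)=\sum_l\ \prod_{w\in\cT_u}[t^{d_w(x+l)}]\,(1-t)^{\gamma_w-1},\]
where $l\in L$ is supported on $\cT_u\setminus u$. The sum is finite, by the finiteness
property of the Lipman cone of $\cT_u$. We claim that $C_u(x)$, for $u\ne v$, is $1$ if
$x$ is $u$-monomial and $0$ otherwise. This is clear for a leaf. For other $u$, sort the
cycles $l$ by their coefficients at the children $c$ of $u$. By induction,
\[C_u(x)=[t^{d_u(x)}]\,(1-t)^{\gamma_u-1}\prod_c g_c(t).\]
If $\gamma_u=1$, the series on the right is $g_c$. If $\gamma_u\ge2$, then $u$ is a node,
and by \eqref{e:g} the series is $t^{\sum\alpha_c}/(1-t)$. In both cases the claim
follows from \eqref{e:rec}.

Since $\gamma_w-1=\delta_w-2$ for $w\ne v$, the same sorting at the root gives
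\[\sum_{l_v=0}z(x+l)=[t^{d_v(x)}]\,(1-t)^{\delta_v-2}\prod_c g_c(t).\]
If $\delta_v\le2$, every factor has nonnegative coefficients. If $\delta_v\ge3$, the
series is $t^{\sum\alpha_c}/(1-t)^2$ by \eqref{e:g}.
\end{proof}

\subsection{Proof of Theorem (D)}
Apply \eqref{e:three} with $J=\{v\}$ and $x=0$. Then $\cB^0$ is the product of the boxes
$[-m|_{\cT_c},m|_{\cT_c}]$ over the children $c$ of $v$, and each $m|_{\cT_c}$ is deep
for $\cT_c$. The function $\chi$ is additive over the factors, and each factor has Euler
characteristic $1$. So $e_0(\cB^0)$ is the sum of the values of $e_0$ on the factors. By
Lemma~\ref{l:box}(b) we recover the formula of \cite{LNN1,LNN2}
\[\sw_0^{norm}(\cT)=\sum_{l\in L,\ l_v<0}z(Z_K+l)+\sum_c\sw_0^{norm}(\cT_c).\]
The first sum is nonnegative by Lemma~\ref{l:pos}, applied to $Z_K-iE_v$ for $i\ge1$.
The monomial condition depends only on the branch and its attaching vertex, so each pair
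$(\cT_c,c)$ again satisfies the hypothesis of (D). Induction on $|\cV|$ finishes the
proof; for one vertex the second sum is empty. \qed

\end{document}
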